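\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\dom}{\mathop{\boldsymbol d}}
\newcommand{\ran}{\mathop{\boldsymbol r}}
\newcommand{\modu}{\mathrm{mod}\text{-}}
\newcommand{\inv}{^{-1}}
\newcommand{\G}{\mathscr G}
\newcommand{\Ha}{\mathscr H}
\newcommand{\Oc}{\mathcal O}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eu}{\mathrm{eu}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\title{Modules as sheaves beyond ample groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{\'etale groupoids, groupoid algebras, sheaves, Haefliger groupoids}
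\subjclass[2020]{22A22, 16S99, 18F20, 18E10, 57R32}

\begin{document}

\begin{abstract}
Steinberg proved that the sheaves of $\Bbbk$-modules over an ample groupoid are the unitary modules over its convolution algebra. We determine all \'etale groupoids, and all sheaves of coefficient rings, whose sheaves of modules form the module category of an idempotent ring. The ring can then be taken to be a convolution algebra. For constant coefficients the only Hausdorff examples are the ample groupoids. There are, however, non-Hausdorff examples with connected unit space, including the Haefliger groupoids of germs of $C^r$ or piecewise linear homeomorphisms of $\R^n$. If $n$ is even, the sheaves over these groupoids are in fact the modules over a ring with unit. In the piecewise linear case this happens only if $n$ is even.
\end{abstract}

\maketitle

\section{Introduction}
Let $\G$ be an ample groupoid and $\Bbbk$ a commutative ring with unit. Steinberg~\cite{St} showed that taking compactly supported sections is an equivalence from the category $\B_\Bbbk\G$ of $\G$-sheaves of $\Bbbk$-modules to the category of unitary modules over the groupoid algebra $\Bbbk\G$. Gon\c{c}alves and Steinberg~\cite{GS} replaced $\Bbbk$ by any sheaf of rings over an ample groupoid. Henry~\cite{He} proved a version for a class of ringed toposes, which allows locally compact Hausdorff unit spaces provided that the sheaf of rings is c-soft. All of these theorems rest on partitions of unity in the coefficients. For constant coefficients, this confines them to totally disconnected unit spaces.

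Here we find the exact range of the theorem for \'etale groupoids, with no assumption on the unit space or on the sheaf of rings. What is needed is the local existence of partitions of unity by convolution operators, which are allowed to move points. This condition is sufficient for the sheaves to be the modules over a convolution algebra, and it is necessary for them to be the modules over any ring $R$ with $R^2=R$ (Theorems~\ref{t:equiv} and~\ref{t:char}). As is usual for such rings~\cite{GaS}, modules are required to be unitary and non-degenerate. The second requirement is automatic if $R$ has local units. The equivalences of~\cite{St,GS}, and that of~\cite{He} for \'etale groupoids, are special cases.

With constant coefficients, a Hausdorff groupoid satisfies the condition only if it is ample. But the Haefliger groupoids of germs of $C^r$ or piecewise linear (PL) homeomorphisms of $\R^n$ satisfy it for all coefficients (Theorem~\ref{t:haef}). One might still expect that ampleness is forced if the ring is required to have local units, as $\Bbbk\G$ does. This too is false: for even $n$, the sheaves over a Haefliger groupoid are the modules over a \emph{unital} ring (Theorem~\ref{t:even}). The construction uses that the Euler characteristic of $S^n$ is non-zero. The parity is essential, for in the PL case no ring with local units will do when $n$ is odd (Theorem~\ref{t:parity}). We have not been able to decide whether this last statement also holds in the $C^r$ case.

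Several of the methods are borrowed. Section~\ref{s:equiv} adapts the argument by which Roos~\cite{Ro} characterized the quotients of module categories by bilocalizing subcategories; see~\cite{Ka,MPSV} for recent work on these categories and their projective objects. Compressing $\R^n$ by self-embeddings is familiar from the work of Gromov~\cite{Gr} and Segal~\cite{Se}. The even-dimensional construction is modeled on the Thomason--Neeman lifting of compact objects~\cite{Ne}. The odd-dimensional obstruction uses the Frobenius argument for traces of idempotents in group rings~\cite{Ba,Cl}. The link between such traces and fixed point theory goes back to Geoghegan; see~\cite{BCM}.

\section{\'Etale groupoids}

\subsection{Topological groupoids}
We use the terminology of~\cite{St}. Throughout, $\G$ is an \'etale groupoid with unit space $X$, domain map $\dom$ and range map $\ran$. The space $X$ is arbitrary unless stated otherwise. The identity arrow at $x$ is written $1_x$. Recall that $\G$ is \emph{ample} if $X$ is Hausdorff with a basis of compact open sets.

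If $\mathcal U$ is an open cover of $X$, then $\G_{\mathcal U}$ denotes the pullback of $\G$ to $\coprod_{U\in\mathcal U}U$. Its arrows are the triples $(U,g,V)$ with $U,V\in\mathcal U$, $\ran(g)\in U$ and $\dom(g)\in V$. The projection $\G_{\mathcal U}\to\G$ is an essential equivalence, and we use it to identify the sheaves over the two groupoids.

The \emph{Haefliger groupoid} $\Ha_n^r$, for $0\leq r\leq\infty$, has unit space $\R^n$. Its arrows are the germs of $C^r$ diffeomorphisms (homeomorphisms if $r=0$) between open subsets of $\R^n$, with the germ topology. The groupoid $\Ha_n^{\mathrm{PL}}$ is defined similarly.

\subsection{$\G$-sheaves}
Fix a right $\G$-sheaf $\Oc$ of rings with unit, and let $\B_\Oc\G$ be the category of $\G$-sheaves of right $\Oc$-modules. It is a Grothendieck category in which exactness and direct sums are computed on stalks. We write $F(U)$ for the group of sections of $F$ over $U$, and put $\Gamma F=F(X)$.

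For $U\subseteq X$ open, let $P_U$ be the free $\Oc$-module on the $\G$-sheaf $\dom\colon\ran\inv(U)\to X$. Its stalk at $x$ has as a basis the arrows from $x$ into $U$, and it is generated by the $1_x$ with $x\in U$. Put $P=P_X$, so that $P_U\subseteq P$.

A section of $P$ over $V$ is a function $f$ on $\dom\inv(V)$, with $f(g)\in\Oc_{\dom(g)}$, of the following local form. Over some neighborhood $W$ of each point, $f$ is a finite sum $\sum\chi_{B_i}a_i$, where $a_i\in\Oc(W)$ and $\chi_{B_i}$ is the characteristic function of a local bisection with $\dom(B_i)=W$. The \emph{range} of $f$ is the set $\{\ran(g)\mid f(g)\neq0\}$. Thus $f\in P_U(V)$ if and only if its range lies in $U$.

Evaluation at $\chi_U$ is an isomorphism $\Hom(P_U,F)\cong F(U)$, which we treat as an identification. The composite of $s\in F(U)$ with $f\in P_U(V)$ is
\begin{equation}\label{e:conv}
(sf)(x)=\sum_{\dom(g)=x}\bigl(s(\ran(g))g\bigr)f(g).
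\end{equation}
In particular, $E=\End(P)=\Gamma P$ is a unital ring under convolution, and each $\Gamma F$ is a right $E$-module.

\subsection{Groupoid algebras}
Call a morphism $f\colon F'\to P_U$ \emph{fine} if, for every open cover $\mathcal V$ of $U$, it is a finite sum of morphisms each having image in some $P_V$ with $V\in\mathcal V$.

\begin{Prop}\label{p:lift}
A morphism $f\colon F'\to P_U$ is fine if and only if, for every epimorphism $\pi\colon\bigoplus_iF_i\to F$ and every $s\colon P_U\to F$, the morphism $sf$ lifts along $\pi$ to a morphism into a finite subsum.
\end{Prop}
\begin{proof}
There is an open cover $\mathcal V$ of $U$ such that each $s|_V$ with $V\in\mathcal V$ lifts to a section $s_V$ of a finite subsum. If $f=\sum f_V$ is a finite sum with $f_V\colon F'\to P_V$, then $\sum s_Vf_V$ lifts $sf$. For the converse, take $\pi\colon\bigoplus_{V\in\mathcal V}P_V\to P_U$ and $s=1$.
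\end{proof}

It follows that the fine elements of $E$ form a two-sided ideal, which we denote by $A=A(\G,\Oc)$. For $S\subseteq E$, write $SP$ for the sum of the images of the elements of $S$.

\begin{Lemma}\label{l:min}
If $\mathfrak a$ is a right ideal of $E$ with $\mathfrak aP=P$, then $A\subseteq\mathfrak a$.
\end{Lemma}
\begin{proof}
Apply Proposition~\ref{p:lift} to the epimorphism $\bigoplus_{a\in\mathfrak a}P\to P$.
\end{proof}

A \emph{full algebra} of $(\G,\Oc)$ is a left ideal $R$ of $E$ such that $R^2=R\subseteq A$ and
\begin{equation}\label{e:full}
P_U=\{f\in R\mid f\text{ has range in }U\}\,P\quad\text{for all open }U\subseteq X.
\end{equation}
If $A$ itself satisfies \eqref{e:full}, then it is full. Indeed, $A^2P=P$, and so $A=A^2$ by Lemma~\ref{l:min}.

We say that $(\G,\Oc)$ is \emph{locally fine} if every open neighborhood $U$ of a point $x$ contains an open neighborhood $W$ of $x$ such that the inclusion $P_W\to P_U$ is fine. Explicitly, for each open cover $\mathcal V$ of $U$ we must have
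\begin{equation}\label{e:part}
\chi_W=f_1+\cdots+f_l,
\end{equation}
where each $f_i\in P(W)$ has range in a member of $\mathcal V$.

\begin{Prop}\label{p:full}
The following hold.
\begin{enumerate}
\item If $X$ is locally compact Hausdorff and $\Oc$ is c-soft, then the compactly supported sections of $P$ form a full algebra $R$. Moreover, $(\Gamma F)R$ is the group of compactly supported sections of $F$.
\item If $(\G,\Oc)$ is locally fine and $\mathcal U$ is a basis for $X$, then $A(\G_{\mathcal U},\Oc)$ is a full algebra of $(\G_{\mathcal U},\Oc)$.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) By \eqref{e:conv}, $sf$ vanishes wherever the section $f$ does. So $R$ is a left ideal, and the elements of $(\Gamma F)R$ have compact support. Given a compact set $K$ and an open cover of $K$, c-softness provides finitely many $\rho_i\in\Oc(X)$, each with compact support in a member of the cover, whose sum is $1$ on $K$. Identify $\rho_i$ with $\chi_X\rho_i\in R$. The range of any $f\in R$ lies in some compact set $K$, and then $f=\sum\rho_if$. Thus $R=R^2\subseteq A$. Taking $K$ to be a point gives \eqref{e:full}. Taking $K$ to be the support of a section $s$ gives $s=\sum s\rho_i$.

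(2) Let $U$ be an open subset of one summand of the unit space of $\G_{\mathcal U}$, and let $x\in U$. Viewing $U$ inside $X$, choose $W\in\mathcal U$ with $x\in W\subseteq U$ and $P_W\to P_U$ fine. An element of $P_U(W)$ can be regarded as a section over the summand $W$, and then extended by zero to the other summands. In this way $\chi_W$ becomes an element of $A(\G_{\mathcal U},\Oc)$ with range in $U$ whose image contains $1_x$. This proves \eqref{e:full}.
\end{proof}

Every sheaf over an ample groupoid is c-soft. In that case the algebra in (1), for $\Oc=\Bbbk$, is $\Bbbk\G$, as one sees by partitioning the support of a section into small compact open sets.

\section{The equivalence theorem}\label{s:equiv}
Let $R$ be an \emph{idempotent} ring, that is, $R^2=R$. For a right $R$-module $M$, put $t(M)=\{m\in M\mid mR=0\}$, and note that $t(M/t(M))=0$. Following~\cite{GaS}, let $\modu R$ be the category of right $R$-modules that are \emph{unitary} ($MR=M$) and \emph{non-degenerate} ($t(M)=0$). If each finite subset of $R$ has a right identity in $R$, as in Proposition~\ref{p:full}(1), then this is just the category of unitary modules.

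Suppose now that $R$ is a full algebra of $(\G,\Oc)$. The $P_U$ generate $\B_\Oc\G$, so $P$ is a generator by \eqref{e:full}. The Gabriel--Popescu theorem~\cite{GP} then says that $\Gamma=\Hom(P,-)$ is a fully faithful functor to right $E$-modules, and that it has an exact left adjoint $T$. In particular, $T\Gamma F\cong F$, and $T(E/\mathfrak a)=P/\mathfrak aP$ for each right ideal $\mathfrak a$.

Define $\Gamma_R\colon\B_\Oc\G\to\modu R$ by $\Gamma_R(F)=(\Gamma F)R$. This module is unitary because $R^2=R$. It is non-degenerate because $RP=P$ implies $t(\Gamma F)=0$. In the other direction, if $M\in\modu R$, then $\widehat M=\Hom_R(R,M)$ is a right $E$-module via $(\varphi f)(a)=\varphi(fa)$. Put $\Sh(M)=T\widehat M$.

\begin{Lemma}\label{l:kernel}
Let $N$ be a right $E$-module. Then $TN=0$ if and only if $NR=0$.
\end{Lemma}
\begin{proof}
If $NR=0$, then $N$ is a quotient of a direct sum of copies of $E/RE$, and $T(E/RE)=P/RP=0$. Conversely, suppose that $TN=0$, and let $\mathfrak a$ be the annihilator of $y\in N$. By exactness, $P/\mathfrak aP=T(yE)=0$. Hence $R\subseteq\mathfrak a$ by Lemma~\ref{l:min}.
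\end{proof}

\begin{Thm}\label{t:equiv}
If $R$ is a full algebra of $(\G,\Oc)$, then $\Gamma_R$ and $\Sh$ are quasi-inverse equivalences between $\B_\Oc\G$ and $\modu R$.
\end{Thm}
\begin{proof}
Let $M\in\modu R$. For $m\in M$, define $\lambda_m\in\widehat M$ by $\lambda_m(a)=ma$. The map $m\mapsto\lambda_m$ is $R$-linear and injective, and
\begin{equation}\label{e:lambda}
\varphi a=\lambda_{\varphi(a)}\qquad(\varphi\in\widehat M,\ a\in R).
\end{equation}
Therefore $M\cong\widehat MR$ and $t(\widehat M)=0$. The unit $\eta\colon\widehat M\to\Gamma T\widehat M$ becomes invertible on applying $T$, so its kernel and cokernel are annihilated by $R$. Thus $\eta$ is injective and $(\Gamma T\widehat M)R=(\Gamma T\widehat M)R^2\subseteq\eta(\widehat M)R$. It follows that $\eta$ restricts to a natural isomorphism $M\cong\Gamma_R(\Sh(M))$.

Next let $F\in\B_\Oc\G$ and $M=\Gamma_R(F)$. Define $\kappa\colon\Gamma F\to\widehat M$ by $\kappa(s)(a)=sa$. This map is $E$-linear and injective, and its cokernel is annihilated by $R$ in view of \eqref{e:lambda}. By Lemma~\ref{l:kernel}, $T\kappa$ is a natural isomorphism $F\cong\Sh(\Gamma_R(F))$.
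\end{proof}

With Proposition~\ref{p:full}(1), this recovers Steinberg's theorem, with the same algebra and the same functor. We now show that no \'etale groupoid has been missed.

\begin{Thm}\label{t:char}
Let $\G$ be any \'etale groupoid, $\Oc$ a $\G$-sheaf of rings and $\mathcal U$ a basis for $X$. The following are equivalent.
\begin{enumerate}
\item $(\G,\Oc)$ is locally fine.
\item The algebra $R=A(\G_{\mathcal U},\Oc)$ is full, and $\Gamma_R\colon\B_\Oc\G\to\modu R$ is an equivalence.
\item $\B_\Oc\G$ is equivalent to $\modu R$ for some idempotent ring $R$.
\end{enumerate}
If $X$ is locally compact Hausdorff, these are also equivalent to:
\begin{enumerate}
\item[(4)] products of epimorphisms in $\B_\Oc\G$ are epimorphisms.
\end{enumerate}
\end{Thm}
\begin{proof}
Proposition~\ref{p:full}(2) and Theorem~\ref{t:equiv} show that (1) implies (2). Clearly (2) implies (3).

Assume (3). Coproducts in $\modu R$ are direct sums, and the product of a family $(M_i)$ is $(\prod M_i)R$. Epimorphisms are surjective: if $C$ is the ordinary cokernel of one, then $C/t(C)$ lies in $\modu R$ and so vanishes, whence $C=CR=0$. This gives (4).

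To obtain (1), put $\overline R=R/t(R)$. Each element $m$ of a module $M\in\modu R$ defines a morphism $\lambda_m\colon\overline R\to M$, $a\mapsto ma$, and these morphisms are jointly epimorphic. Given $s\colon M\to N$ and an epimorphism $\pi\colon\bigoplus N_i\to N$, choose $y$ with $\pi(y)=s(m)$. Then $\lambda_y$ lifts $s\lambda_m$ and takes values in a finite subsum. Let $S$ be the sheaf corresponding to $\overline R$. By Proposition~\ref{p:lift}, each $P_U$ is a sum of images of fine morphisms $S\to P_U$. So each $x\in U$ has an open neighborhood $W\subseteq U$ for which $\chi_W$ is a finite sum $\sum f_js_j$, with $f_j\colon S\to P_U$ fine and $s_j\in S(W)$. Thus $P_W\to P_U$ is fine.

Finally, assume (4), with $X$ locally compact Hausdorff, and let $x\in U$. Take the product, over all open covers $\mathcal V$ of $U$, of the epimorphisms $\bigoplus_{V\in\mathcal V}P_V\to P_U$. The section of $\prod_{\mathcal V}P_U$ with all components $\chi_U$ lifts over some neighborhood $W'$ of $x$. Hence $\chi_{W'}$ lifts to $\bigoplus_{V\in\mathcal V}P_V$ for every $\mathcal V$. Choose an open neighborhood $W$ of $x$ with compact closure in $W'$. Over $W$, each lift has only finitely many non-zero components, which gives \eqref{e:part}.
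\end{proof}

\begin{Cor}\label{c:haus}
Let $\G$ be a Hausdorff \'etale groupoid and $\Bbbk\neq0$. Then $\B_\Bbbk\G$ is equivalent to $\modu R$ for an idempotent ring $R$ if and only if $\G$ is ample.
\end{Cor}
\begin{proof}
We must show that $\G$ is ample if $(\G,\Bbbk)$ is locally fine. Let $P_W\to P_U$ be a fine inclusion. As $X$ is clopen in the arrow space, the functions $y\mapsto f_i(1_y)$ arising from \eqref{e:part} are locally constant on $W$, and their sum is $1$. So, for any open cover $\mathcal V$ of $U$, the set $W$ is a finite union of relatively clopen subsets, each lying in a member of $\mathcal V$. We use this three times.

For $z\notin U$, cover $U$ by open sets whose closures miss $z$. We get $\overline W\subseteq U$, and so $X$ is regular. Given an open cover of $X$, we can therefore cover $U$ by open sets whose closures refine it. This shows that $\overline W$ is compact. Lastly, the covers $\{U\setminus\{y\},U\setminus\{z\}\}$ with $y\neq z$ show that $W$ is totally disconnected. Being locally compact Hausdorff, $W$ has a basis of compact open sets.
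\end{proof}

For instance, the sheaves of $\Bbbk$-modules over the groupoid of germs of real analytic diffeomorphisms of $\R^n$, with $n\geq1$, do not form a module category.

\section{Haefliger groupoids}
Fix $n\geq1$ and work in either the $C^\infty$ or the PL category. An \emph{embedding} will mean an orientation-preserving open embedding in that category. Let $\Ha$ be the groupoid of germs of embeddings between open subsets of $\R^n$. In this section $\G$ is an \'etale groupoid with unit space $\R^n$ that contains $\Ha$ as an open subgroupoid. This includes all the groupoids $\Ha_n^r$ and $\Ha_n^{\mathrm{PL}}$.

We identify an embedding $\R^n\to\R^n$ with the characteristic function of its set of germs. This lies in $E$, and convolution extends composition. If $u_1,\ldots,u_n$ are sections of $P$ in dimension one, for $\Ha$ and constant commutative coefficients, we define $u_1\times\cdots\times u_n$ by extending the cartesian product of germs multilinearly. This operation respects convolution, and the range of the product lies in the product of the ranges.

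For $j\geq1$, fix an embedding $\psi_j\colon\R^n\to\R^n$ with bounded image that is the identity on $[-j,j]^n$. If $f$ has bounded range, then $\psi_jf=f$ for large $j$.

\subsection{The convolution algebra}
A constant sheaf on $\R^n$ has no non-zero compactly supported section, so compact supports must be given up. It turns out to be enough to bound the range.

\begin{Thm}\label{t:haef}
For every $\G$-sheaf of rings $\Oc$, the algebra $A=A(\G,\Oc)$ consists of the elements of $E$ with bounded range, and it is full. Hence $\B_\Oc\G$ is equivalent to $\modu A$. Moreover, $P$ is a projective generator.
\end{Thm}
\begin{proof}
Covering $\R^n$ by bounded sets shows that fine elements have bounded range. For the converse it suffices to prove that $P_W\to P$ is fine for $W=(-N,N)^n$.

Let $l\geq1$, put $\delta=2N/l$, and let $c_i=-N+i\delta$ for $0\leq i\leq l$. Choose an embedding $\theta_i\colon\R\to(-\infty,c_i+\delta)$ that is the identity on $(-\infty,c_i]$. Consider $u_0=\theta_0$ and $u_i=\theta_i-\theta_{i-1}$, for $1\leq i\leq l$, as sections over $(-N,N)$. Their sum is $\theta_l$, which is the identity there. The range of $u_i$ lies in $[c_i-\delta,c_i+\delta]$. This is clear for $i=0$. For $i\geq1$, the maps $\theta_i$ and $\theta_{i-1}$ agree to the left of $c_{i-1}$, and both send $[c_{i-1},\infty)$ into that interval. Thus
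\[\chi_W=\sum u_{i_1}\times\cdots\times u_{i_n},\]
where each term has range in a cube of side $2\delta$ inside $[-3N,3N]^n$. For large $l$ these cubes refine any given open cover of $\R^n$, as required.

If $x\in U$, there is an embedding $\R^n\to U$ with bounded image that is the identity near $x$. So $A$ satisfies \eqref{e:full}. Therefore $A$ is full and $P$ is a generator.

Finally, let $\pi\colon F\to P$ be an epimorphism. Put $a_0=\psi_1$ and $a_j=\psi_{j+1}-\psi_j$ for $j\geq1$, and choose $b_j\in A$ with $b_ja_j=a_j$. Proposition~\ref{p:lift} gives $s_j\in\Gamma F$ with $\pi s_j=b_j$. Since $a_j$ vanishes over $(-j,j)^n$, the sum $s=\sum s_ja_j$ is locally finite, and $\pi s=\sum a_j=1$. Hence $P$ is projective.
\end{proof}

For constant coefficients $\Bbbk$, let $I$ be the kernel of the morphism $P\to\Bbbk$ sending every arrow to $1$. The stalk $I_x$ is spanned by the elements $1_x-g$ with $\dom(g)=x$. As $\R^n$ is connected, we obtain a ring homomorphism
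\[\varepsilon\colon E\to\Bbbk,\qquad\varepsilon(f)=\sum_{\dom(g)=x}f(g),\]
independent of $x$. We apply it to matrices entrywise.

\subsection{Even dimensions}
An object $Q$ is \emph{small} if $\Hom(Q,-)$ preserves direct sums. If $e\in M_m(A)$ is idempotent, then $eP^m$ is projective by Theorem~\ref{t:haef} and small by Proposition~\ref{p:lift}. We shall construct an $e$ for which it is a generator. In the next two lemmas $\G=\Ha$ and $\Oc=\Z$.

We need the disc theorem, in the form that every arrow of $\Ha$ is a germ of a compactly supported automorphism of $\R^n$; see~\cite{Pa} and~\cite[Chapter~3]{RS}.

\begin{Lemma}\label{l:torus}
There is an idempotent $e_0\in M_2(A)$ such that $I$ is contained in the sum of the images of the morphisms from $Q_0=e_0P^2$ to $P$.
\end{Lemma}
\begin{proof}
Let $\Lambda=\Z[t]/(t^2-t+1)$. Then $t$ is invertible and $t\inv-t^{-2}=1$. We have $\Lambda\otimes P\cong P^2$ and $\Lambda\otimes A\subseteq M_2(A)$.

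Suppose first that $n=1$. Let $\tau(x)=x+1$, and let $\sigma$ be an embedding of $\R$ that agrees with $\tau\inv$ near $0$ and with the identity near $1$. Over $[0,1]$, put
\[f=t\inv(\tau\sigma-\tau)+t^{-2}(\tau\inv-\sigma).\]
This expression is $t\inv(1-\tau)$ near $0$ and $t^{-2}(\tau\inv-1)$ near $1$. Hence $f$ extends uniquely to an element of $\Lambda\otimes E$ with $tf\tau=f$. Its range lies in $[-1,2]$.

Let $q$ be the quotient map from $\Lambda\otimes P$ to the cokernel of $1-t\tau$, so that $q\tau=t\inv q$. Over $[0,1]$ we have
\[qf=t^{-2}q\sigma-t^{-2}q+t\inv q-t^{-2}q\sigma=q.\]
Both $qf$ and $q$ are unchanged by right multiplication by $t\tau$, so $qf=q$ everywhere. Thus the image of $1-f$ lies in that of $1-t\tau$. As $f(1-t\tau)=0$, it follows that $f^2=f$.

For general $n$, let $f_i$ and $\tau_i$ be $f$ and $\tau$ acting in the $i$th coordinate. Then $e_0=f_1\cdots f_n=f\times\cdots\times f$ is an idempotent with bounded range. If $s\in\Lambda\otimes E$ satisfies $ts\tau_i=s$ for all $i$, then $s(1-f_i)=0$ for all $i$, and hence $s=se_0$.

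Let $g$ be an arrow with $\dom(g)=x$, and let $\phi$ be a compactly supported automorphism with germ $g$. Choose an affine embedding $\alpha$ such that $\alpha((0,1)^n)$ contains $x$ and the support of $\phi$. The sum
\[s=\sum_{v\in\Z^n}t^{v_1+\cdots+v_n}(1-\phi)\alpha\tau_1^{v_1}\cdots\tau_n^{v_n}\]
is locally finite, because the term indexed by $v$ is supported in $(0,1)^n-v$. It satisfies $ts\tau_i=s$, and so $s=se_0$. The germ of $s\alpha\inv$ at $x$ is $1_x-g$. Composing $s$ with the projection $\Lambda\otimes P=P\oplus tP\to P$, we obtain a morphism $Q_0\to P$ whose image contains $1_x-g$.
\end{proof}

\begin{Lemma}\label{l:sphere}
If $n$ is even, then $(E/A)^{m+2}\cong(E/A)^m$ as right $E/A$-modules, for some $m$.
\end{Lemma}
\begin{proof}
For $U\subseteq S^n$ open, let $P_U$ be the $\Ha$-sheaf whose stalk at $x$ is the free abelian group on the germs at $x$ of embeddings into $U$. If $U\cong\R^n$, then $P_U\cong P$.

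Choose a finite open cover $(U_i)$ of $S^n$ whose non-empty intersections $U_J=\bigcap_{i\in J}U_i$ are all isomorphic to $\R^n$. In the smooth case take the open coordinate hemispheres. In the PL case take the open stars of the vertices of the boundary of an $(n+1)$-simplex. The alternating \v Cech complex $C$, with $C_j=\bigoplus_{|J|=j+1}P_{U_J}$, is a resolution of $P_{S^n}$. Indeed, on each stalk it is a direct sum, indexed by germs, of chain complexes of simplices. We have $C_j\cong P^{m_j}$, and $\sum(-1)^jm_j=2$ because the nerve of the cover is homotopy equivalent to $S^n$.

Choose an open cover $(U_i')$ with $\overline{U_i'}\subseteq U_i$. Its \v Cech complex $C'\subseteq C$ is also a resolution of $P_{S^n}$. Since $C$ consists of projectives, there is a chain map $C\to C'$ over $P_{S^n}$, and the composite $C\to C'\subseteq C$ is homotopic to the identity. The entries of this composite have bounded range, because $U_J'$ has compact closure in $U_J$. Therefore $\Gamma C\otimes_EE/A$ is a contractible complex. Its even and odd parts are then isomorphic, and they are free on bases whose sizes differ by $2$.
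\end{proof}

\begin{Thm}\label{t:even}
Let $n$ be even and let $\Oc$ be any $\G$-sheaf of rings. There are $d\geq1$ and an idempotent $e\in M_d(A)$ such that $F\mapsto(\Gamma F)^de$ is an equivalence from $\B_\Oc\G$ to the category of right modules over the unital ring $eM_d(A)e$.
\end{Thm}
\begin{proof}
If $Q$ is a small projective generator of a Grothendieck category, then $\Hom(Q,-)$ is an equivalence onto the category of right $\End(Q)$-modules~\cite[Chapter~IV]{Mi}. So we need an $e$ for which $eP^d$ is a generator.

Assume first that $\G=\Ha$ and $\Oc=\Z$. Lemma~\ref{l:sphere} gives matrices $u\colon P^{m+2}\to P^m$ and $v\colon P^m\to P^{m+2}$ that are mutually inverse modulo $A$. We have $\psi_1\in A$ and $\varepsilon(\psi_1)=1$. After adding integer multiples of $\psi_1$ to the entries, we may thus assume that $\varepsilon(u)=(1_m\ \ 0)$ and that $\varepsilon(v)$ is its transpose.

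The matrix $c=1-uv$ has entries in $A$, and its image lies in $I^m$ since $\varepsilon(c)=0$. By Lemma~\ref{l:torus} and the projectivity of $P$, it factors through a direct sum of copies of $Q_0$. Proposition~\ref{p:lift} then shows that $c^2$ factors through a finite sum, say $c^2=ab$ with $b\colon P^m\to Q_0^l$ and $a\colon Q_0^l\to P^m$. Put $v'=v(1+c)$. Then $uv'+ab=1$, and hence
\[e_1=1-\begin{pmatrix}v'\\ b\end{pmatrix}\begin{pmatrix}u&a\end{pmatrix}\]
is an idempotent endomorphism of $P^{m+2}\oplus Q_0^l$.

Regard $e_1$ as a matrix over $E$, using that $Q_0$ is a summand of $P^2$. The corner $1-v'u$ has entries in $A$ by the choice of $u$ and $v$. So do the other three blocks, since they factor through $Q_0^l$. Moreover, $\varepsilon(1-v'u)=\mathrm{diag}(0_m,1_2)$. Thus $e_1$ has an entry $w$ with $\varepsilon(w)=1$, and then $wP+I=P$. Put $e=e_0\oplus e_1$, of size $d$ say. As $w$ factors through the image of $e_1$, Lemma~\ref{l:torus} shows that $P$ is a sum of images of $eP^d$. Hence $eP^d$ is a generator.

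In general, take the image of $e$ under the natural map $A(\Ha,\Z)\to A(\G,\Oc)$. The functor $\Hom(eP^d,F)=(\Gamma F)^de$ is the forgetful functor $\B_\Oc\G\to\B_\Z\Ha$ followed by the equivalence just obtained. It is therefore faithful, and so $eP^d$ is a generator.
\end{proof}

\subsection{Odd dimensions}
From now on $\G=\Ha_n^{\mathrm{PL}}$ and $\Oc=\Bbbk$ is a commutative ring with unit. We shall show that $\varepsilon$ kills every idempotent matrix over $A$ when $n$ is odd. Two classical tools are needed.

The first is Euler integration~\cite{Sc,vdD}. A \emph{semilinear} set is a finite boolean combination of half-spaces. A function is \emph{constructible} if it takes finitely many values, each on a semilinear set. The Euler characteristic $\eu$ of semilinear sets is additive, is invariant under bijections with semilinear graph, and equals $1$ on non-empty compact convex polytopes. The resulting integral $\int\beta\,d\eu$ of constructible functions satisfies Fubini's theorem for semilinear maps. Every constructible function with bounded support is a linear combination of characteristic functions of compact convex polytopes.

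The second is the fixed point index. If $0$ is the only fixed point of a continuous map $h\colon\R^n\to\R^n$, let $\ind(h)$ be the local degree of $1-h$ at $0$. It is invariant under topological conjugacy. If $0$ is the only periodic point of $h$, then Dold's congruences~\cite{Do} give
\begin{equation}\label{e:dold}
\ind(h^{p^i})\equiv\ind(h^{p^{i-1}})\pmod{p^i}
\end{equation}
for all primes $p$ and all $i\geq1$.

An arrow $g\colon x\to y$ has the form $x+v\mapsto y+Dg(v)$ for a unique PL homeomorphism $Dg$ of $\R^n$ commuting with positive scalars, and $D(gh)=Dg\,Dh$. Let $o(g)=\pm1$ record whether $g$ preserves orientation. For $\mu>0$, the index $\ind(\mu Dg)$ is defined unless $\mu\inv$ is an eigenvalue of one of the finitely many linear pieces of $Dg$. It is locally constant in $\mu$ away from these values. It equals $1$ for small $\mu$, and $(-1)^no(g)$ for large $\mu$.

Let $f\in M_m(A)$. Over any bounded cube, the arrows $g$ with $f(g)\neq0$ have only finitely many tangent maps $Dg$. For each of these, $f(g)$ is a constructible function of $(\ran(g),\dom(g))$. Both facts follow by triangulating finitely many local expressions for $f$. In particular, the tangent maps occurring in $f$ generate a countable group. Call $\mu>0$ \emph{generic} if no non-zero rational power of $\mu$ is an eigenvalue of a linear piece of an element of this group. This excludes countably many numbers, including $1$. For generic $\mu$, put
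\[\Phi_\mu(f)=\int_{\R^n}\ \sum_{g\colon x\to x}\tr f(g)\,\ind(\mu Dg)\ d\eu(x)\in\Bbbk.\]
The integrand is constructible because it vanishes outside the range of $f$.

\begin{Lemma}\label{l:lef}
If $\mu$ is generic and close enough to $1$, then $\Phi_\mu(f)=\tr\varepsilon(f)$.
\end{Lemma}
\begin{proof}
Taking traces, we may assume that $m=1$. Let $C=[-N,N]^n$ contain the range of $f$ in its interior. On $C\times\R^n$, define
\[\beta_\mu(y,x)=\sum_{g\colon x\to y}f(g)\ind(\mu Dg),\qquad\pi_\nu(y,x)=x-\nu y.\]

Locally $f=\sum a_i\chi_{B_i}$. Take the same linear combination of the graphs $(\ran,\dom)(B_i)$, oriented by $\dom$. The germ of this chain over a point $x$ depends only on the germ of $f$ at $x$. So these chains patch to a locally finite PL $n$-cycle $Z$ on $C\times\R^n$ with coefficients in $\Bbbk$. The maps $\pi_\nu$, for $0\leq\nu\leq\mu$, form a proper homotopy. Hence $\pi_\mu$ and $\pi_0$ send $Z$ to the same multiple of the fundamental class of $\R^n$, namely $\varepsilon(f)$. On the graph of an arrow $g$, the map $\pi_\mu$ is a translate of $1-\mu Dg$. Its fibers therefore meet the support of $Z$ in finite sets, and its local degree on $Z$ at $(y,x)$ is $\beta_\mu(y,x)$. Summing local degrees gives
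\[\sum_{\pi_\mu(y,x)=w}\beta_\mu(y,x)=\varepsilon(f)\qquad\text{for all }w\in\R^n.\]
Integrating over $w\in(1-\mu)C$, we obtain
\[\varepsilon(f)=\int_{K_\mu}\beta_\mu\,d\eu,\qquad\text{where }K_\mu=\pi_\mu\inv\bigl((1-\mu)C\bigr).\]

The set $K_\mu$ is a compact convex polytope containing the diagonal $\Delta$ of $C$, and $\|x-y\|_\infty\leq2N|1-\mu|$ on it. Let $\mu$ approach $1$ from either side. Eventually $K_\mu\subseteq C\times2C$, and the restriction of $\beta_\mu$ to $C\times2C$ no longer depends on $\mu$. Write this restriction as a linear combination of characteristic functions of compact convex polytopes $\sigma_i$. For $\mu$ close enough to $1$, each $\sigma_i$ meets $K_\mu$ if and only if it meets $\Delta$. By convexity, $\eu(\sigma_i\cap K_\mu)=\eu(\sigma_i\cap\Delta)$. Thus $\varepsilon(f)=\int_\Delta\beta_\mu\,d\eu=\Phi_\mu(f)$.
\end{proof}

\begin{Lemma}\label{l:frob}
Let $\Bbbk=\Z/p^j$ with $p$ prime, and let $e\in M_m(A)$ be idempotent. Then $\Phi_\mu(e)=\tr\varepsilon(e)$ for all generic $\mu$.
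\end{Lemma}
\begin{proof}
Let $Y_q$ be the set of tuples $(g_1,\ldots,g_q)$ of arrows with $e(g_i)\neq0$ and $\dom(g_i)=\ran(g_{i+1})$, the indices being read modulo $q$. All the domains lie in the range of $e$, which is bounded. Recording domains and tangent maps therefore identifies $Y_q$ with a finite disjoint union of bounded semilinear sets. For $\gamma=(g_1,\ldots,g_q)$, put $e_\gamma=e(g_1)\cdots e(g_q)$ and $D_\gamma=Dg_1\cdots Dg_q$. From $e=e^q$ and Fubini's theorem we get
\[\Phi_\mu(e)=\int_{Y_q}\tr(e_\gamma)\ind(\mu D_\gamma)\,d\eu(\gamma).\]
The integrand is invariant under cyclic rotation of $\gamma$.

Take $q=p^{j+l}$ with $l\geq j$. The tuples whose orbit under rotation has size $p^i$ split into $p^i$ semilinear pieces that are permuted by rotation: take the lexicographically least tuple in each orbit, and its rotations. So they contribute $0$ if $i>j$. The remaining tuples are the $p^l$-fold repetitions of elements of $Y_{p^j}$. Therefore
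\begin{align*}
\Phi_\mu(e)&=\int_{Y_{p^j}}\tr\bigl(e_\gamma^{p^l}\bigr)\ind\bigl(\mu D_\gamma^{p^l}\bigr)\,d\eu(\gamma)\\
&=\int_{Y_{p^j}}\tr\bigl(e_\gamma^{p^l}\bigr)\ind\bigl(\mu^{p^{j-l}}D_\gamma^{p^j}\bigr)\,d\eu(\gamma).
\end{align*}
The second equality follows from \eqref{e:dold} applied to $h=\mu^{p^{-l}}D_\gamma$, which has no periodic point other than $0$ because $\mu$ is generic.

Let $\mu$ and $\mu'$ be generic and on the same side of $1$. As $l\to\infty$, their $p^{j-l}$th powers tend to $1$ from that side. Only finitely many maps $D_\gamma$ occur on $Y_{p^j}$, so for large $l$ the last integrand is the same for $\mu$ and $\mu'$. Thus $\Phi_\mu(e)=\Phi_{\mu'}(e)$. Now take $\mu'$ close to $1$ and apply Lemma~\ref{l:lef}.
\end{proof}

\begin{Prop}\label{p:odd}
Let $n$ be odd and $\Bbbk$ any commutative ring with unit. Then $\varepsilon(e)=0$ for every idempotent $e\in M_m(A)$.
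\end{Prop}
\begin{proof}
Suppose that $\varepsilon(e)\neq0$. We first reduce to $\Bbbk=\Z/p^j$. Choose $i$ with $\psi_ie=e$. Then $e\psi_i$ is idempotent and $\varepsilon(e\psi_i)=\varepsilon(e)$. Since $\psi_i$ has bounded image, $e\psi_i$ is determined by finitely many local expressions for $e$, and so is defined over a finitely generated subring of $\Bbbk$. We may thus assume that $\Bbbk$ is finitely generated. By Nakayama's lemma, the idempotent $\varepsilon(e)$ is non-zero modulo some maximal ideal, so we may assume that $\Bbbk$ is a finite field. Representing this field by matrices over its prime field and enlarging $m$, we may assume that $\Bbbk=\Z/p$.

Choose $j$ with $p^j>2m$. The functor $\Gamma$ is exact on $\B_\Z\G$ by Theorem~\ref{t:haef}. Applying it to the reduction modulo $p$ of the sheaves $P_U$, with $U$ bounded, shows that $A(\G,\Z/p^j)\to A(\G,\Z/p)$ is onto. The kernel is nilpotent, so $e$ lifts to an idempotent over $\Z/p^j$, which we again call $e$.

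Put $e^o(g)=o(g)e(g)$. This is also an idempotent, as $o$ is a locally constant homomorphism. For generic $\mu$ large and generic $\nu$ small, Lemma~\ref{l:frob} gives
\[\tr\varepsilon(e)=\Phi_\mu(e)=(-1)^n\Phi_\nu(e^o)=-\tr\varepsilon(e^o).\]
The trace of an idempotent matrix over the local ring $\Z/p^j$ is its rank. So the sum of the ranks of $\varepsilon(e)$ and $\varepsilon(e^o)$ is divisible by $p^j$. But this sum lies between $1$ and $2m$, a contradiction.
\end{proof}

\begin{Thm}\label{t:parity}
Let $\Bbbk$ be a non-zero commutative ring with unit and $n\geq1$. The following are equivalent.
\begin{enumerate}
\item $n$ is even.
\item $\B_\Bbbk\Ha_n^{\mathrm{PL}}$ is equivalent to $\modu R$ for a ring $R$ with unit.
\item $\B_\Bbbk\Ha_n^{\mathrm{PL}}$ is equivalent to $\modu R$ for a ring $R$ with local units.
\end{enumerate}
\end{Thm}
\begin{proof}
Theorem~\ref{t:even} shows that (1) implies (2), and clearly (2) implies (3). Assume (3). The right ideals of $R$ generated by single idempotents are small and projective, and they generate $\modu R$. Hence some small projective sheaf $Q$ has a non-zero morphism to the constant sheaf $\Bbbk$.

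As $P$ is a generator, $Q$ is a summand of some $P^m$. The inclusion $Q\to P^m$ lifts along the epimorphism $\bigoplus_jP_{(-j,j)^n}^m\to P^m$, and the lift factors through a finite subsum. Thus $Q=eP^m$ for an idempotent $e$ with bounded range, that is, $e\in M_m(A)$. Now $\Bbbk^m\varepsilon(e)=\Hom(Q,\Bbbk)\neq0$, and so $n$ is even by Proposition~\ref{p:odd}.
\end{proof}

In particular, the idempotent rings in Theorem~\ref{t:char} cannot be replaced by rings with local units, even for constant coefficients and unit space $\R$.

\end{document}
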